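\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}
\usepackage[all]{xy}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{defi}[teo]{Definition}
\newtheorem{obser}[teo]{Remark}
\newtheorem{ejem}[teo]{Example}
\newtheorem{parra}[teo]{}}

\newcommand{\demo}{\noindent\textit{Proof: }}
\newcommand{\qed}{\hspace*{\fill}$\square$\medskip}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Th}{Th}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tc}{\mathbf{t}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\HB}{\mathrm{H}_{\mathrm{B}}}
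\newcommand{\HM}{H_{\mathcal{M}}}

\begin{document}

\title{A short proof of the Riemann-Roch formula\\ without projective hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A. Navarro and J. Navarro proved the Riemann-Roch formula in higher $K$-theory for every
proper morphism between smooth schemes over a noetherian base of finite dimension. We show
that, once the direct images are defined, the formula follows from the divisibility of
$g(u)-g(v)$ by $u-v$ for a power series $g$. The proof needs no Riemann-Roch theorem for
closed immersions, no fundamental classes, no virtual bundles and no multiplicativity of Thom
classes.

The argument works for any morphism between oriented ring spectra and for modules over them,
so it also gives the relative and the arithmetic formulas.
\end{abstract}

\section*{Introduction}

For a proper morphism $f\colon Y\to X$ of nonsingular quasi-projective varieties,
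Grothendieck's Riemann-Roch theorem (\cite{BS}) is the equality
$$
\Td(T_X)\,\ch(f_*(a))=f_*\bigl(\Td(T_Y)\,\ch(a)\bigr)\ ,\qquad a\in K_0(Y),
$$
in the rational Chow ring of $X$. The classical proof starts by factoring $f$ through a
projective space, and Gillet's extension to higher $K$-theory (\cite{Gillet}) is likewise
confined to projective morphisms. The problem of removing this restriction was raised in
\cite[XIV.2]{SGA6}. Fulton and Gillet solved it for $K_0$ and schemes over a field
(\cite{FG}). For higher $K$-theory and a general base, A. Navarro and J. Navarro
(\cite{NN}) defined direct images by means of Ayoub's duality and obtained the following
result. Here $K$ is homotopy invariant $K$-theory, which is Quillen's $K$-theory when $S$ is
regular, and $\HM$ is motivic cohomology.

\medskip
\noindent\textbf{Theorem} (Corollary \ref{RR}). {\it Over a noetherian scheme $S$ of finite
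dimension, every proper morphism $f\colon Y\to X$ of smooth $S$-schemes gives a commutative
square
$$
\xymatrix{
K(Y)_\QQ\ar[r]^{f_*}\ar[d]_{\Td(T_Y)\ch}& K(X)_\QQ\ar[d]^{\Td(T_X)\ch}\\
\HM(Y,\QQ)\ar[r]^{f_*}& \HM(X,\QQ) }
$$}

We give a shorter proof of this theorem, of the general statement about oriented spectra and
their modules from which it is deduced in \cite{NN} (Theorem \ref{RRmotivic}), and of its
relative and arithmetic versions (Corollaries \ref{RRrelative} and \ref{RRarithmetic}).

The proofs by duality have two steps. The first is formal: by naturality, the formula reduces
to a comparison of the Thom classes of the two theories. This idea goes back to
Atiyah-Hirzebruch and Dyer in topology (\cite{AH}, \cite{Dyer}), and we take it from
\cite{NN}, where its motivic form is credited to D\'eglise. The second step is the comparison
itself. In \cite{NN} it is derived from the Riemann-Roch theorem for closed immersions
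(\cite[4.2.3]{Deglise}), and so from the deformation to the normal bundle, and is then applied
to the virtual bundles $-T_X$ and $-T_Y$. The closest proofs to ours are those of D\'eglise
(\cite[\S 3.2]{Bivariant}) and D\'eglise-Fasel (\cite[\S 2.2]{DF}); see also \cite{Khan}.
They cover singular schemes too, and rest on fundamental classes and on a multiplicative theory
of Thom classes of virtual bundles. D\'eglise uses multiplicativity to reduce the comparison to
line bundles, and then settles that case. D\'eglise and Fasel define the Todd class as the
ratio of the two Thom classes. This makes the formula immediate, and moves the second step to
the identification of that ratio with the usual series.

We make two simplifications. First, we read duality from homology to cohomology, so that only
the Thom classes of the actual bundles $T_X$ and $T_Y$ occur. Second, we compare Thom classes
in all ranks at once, directly from their definition. On the projective completion of a bundle
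with Chern roots $x_j$, the Thom class is the polynomial $\prod_j(x_j-x)$, and it is killed by
$x$. A change of orientation replaces each first Chern class $u$ by $g(u)$, for some series
$g$, and
$$
\prod_j\bigl(g(x_j)-g(x)\bigr)
=\prod_j(x_j-x)\cdot\prod_j\frac{g(x_j)-g(x)}{x_j-x}
=\prod_j(x_j-x)\cdot\prod_j\frac{g(x_j)}{x_j}\ .
$$
The last factor is the inverse of the Todd class. This is the only computation in the proof.
Its outcome is well known, and the view of Riemann-Roch as a change of orientation is that of
Panin and Smirnov (\cite{Panin}, \cite{Smirnov}); our contribution is only the shorter route.
Everything we quote (Chern classes, duality, the Chern character) is already needed to
\emph{state} the theorem.

Section 1 fixes the notation for Chern and Thom classes, and Section 2 recalls the definition
of the direct image. The proof consists of Lemma \ref{Comparison} and Theorem \ref{RRmotivic}
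in Section 3, which ends with the applications.

\section{Preliminaries}

We fix a noetherian scheme $S$ of finite dimension. Smooth $S$-schemes $\pi_X\colon X\to S$ are
separated and of finite type, as the use of $\pi_X^!$ presupposes. Connected components can be
treated one at a time, so we write ranks and dimensions as if they were constant. We denote by
$\SH(X)$ the motivic stable homotopy category of $X$ and by $\one_X$ its unit.

\begin{defi}
A \emph{ring spectrum} $\EE$ is a commutative monoid in $\SH(S)$, and an
\emph{$\EE$-module} is a module $\MM$ over this monoid. We put $\MM_X=\pi_X^*\MM$ and
$$
\MM^{p,q}(X)=\Hom_{\SH(X)}(\one_X,\MM_X(q)[p])\ ,\qquad
\MM(X)=\bigoplus_{p,q}\MM^{p,q}(X)\ .
$$
Given a morphism of ring spectra $\varphi\colon\EE\to\FF$ and an $\FF$-module $\bar\MM$, a
\emph{$\varphi$-morphism} is a morphism $\Phi\colon\MM\to\bar\MM$ in $\SH(S)$ that is
$\EE$-linear when $\EE$ acts on $\bar\MM$ through $\varphi$. An \emph{orientation} of $\EE$ is
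a class $c_1\in\EE^{2,1}(\PP^\infty_S)$ that restricts to the canonical class on $\PP^1_S$.
\end{defi}

\begin{ejem}\label{Chern character}
The oriented ring spectra $\KGL$ and $\HB$ represent homotopy invariant $K$-theory and
Beilinson's rational motivic cohomology. The sum $\bigoplus_{i\in\ZZ}\HB(i)[2i]$ is a ring
spectrum, oriented through its summand $\HB$, and the Chern character is a morphism of ring
spectra
$$
\ch\colon\KGL_\QQ\longrightarrow\bigoplus_{i\in\ZZ}\HB(i)[2i]
$$
(\cite{Riou}, \cite[\S 14.2]{CD}, \cite[\S 5.3]{Deglise}). Omitting the periodicity elements,
as is customary, the first Chern class of a line bundle $L$ in $K$-theory is $1-[L^\vee]$, and
$\ch([L^\vee])=e^{-c_1(L)}$.
\end{ejem}

\begin{parra}[Chern classes]\label{Chern}
Let $\EE$ be oriented. We use the following standard facts (\cite[\S 2.1]{Deglise}).
\begin{enumerate}
\item[(a)] The ring $\bigoplus_n\EE^{2n,n}(X)$ is commutative. Pulling back the orientation
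along classifying maps gives each line bundle $L$ a nilpotent class $c_1(L)\in\EE^{2,1}(X)$,
which is natural in $X$ and vanishes if $L$ is trivial.

\item[(b)] Let $V$ have rank $d$, let $\PP(V)$ be its bundle of lines and let
$x=c_1(\mathcal O(-1))$. Then $1,x,\dots,x^{d-1}$ is a basis of $\EE(\PP(V))$ over $\EE(X)$.
The Chern classes of $V$ are defined by $c_0(V)=1$ and the relation $P_V(x)=0$, where
$$
P_V(u)=\sum_{i=0}^d c_i(V)\,(-u)^{d-i}\ .
$$

\item[(c)] An exact sequence $0\to V'\to V\to V''\to 0$ gives $P_V=P_{V'}P_{V''}$.
\end{enumerate}
The flag bundle $X'\to X$ of $V$ is a tower of projective bundles, so it is injective in
cohomology by (b), and remains so after base change. On $X'$ the bundle $V$ has a filtration
with line bundle quotients $L_1,\dots,L_d$, and $P_V(u)=\prod_j(c_1(L_j)-u)$ by (c).
\end{parra}

\begin{parra}[The Thom class]\label{Thom}
Let $\bar V=\PP(V\oplus\mathcal O)$. The Thom space $\Th(V)=V/(V-0)\in\SH(X)$ is isomorphic to
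$\bar V/\PP(V)$, and to $\one_X(d)[2d]$ if $V$ is trivial (\cite[\S 3.2]{MV}). We write
$\EE^{p,q}(\Th(V))=\Hom_{\SH(X)}(\Th(V),\EE_X(q)[p])$. By (b), the restriction from $\bar V$ to
$\PP(V)$ is onto, so the long exact sequence of this pair becomes
$$
0\longrightarrow\EE(\Th(V))\longrightarrow\EE(\bar V)\longrightarrow\EE(\PP(V))
\longrightarrow 0\ .
$$
We regard $\EE(\Th(V))$ as a submodule of $\EE(\bar V)$. Again by (b), it is free over $\EE(X)$
on the \emph{Thom class}\footnote{The Thom class and the Todd series are taken with their
standard normalizations, as in \cite{Deglise}; both formulas have misprints in the arXiv
version of \cite{NN}, whose numbering we follow.}
$$
\tc(V)=P_V(x)\in\EE^{2d,d}(\Th(V))\ ,\qquad x=c_1(\mathcal O_{\bar V}(-1))\ .
$$
By (c) we have $P_{V\oplus\mathcal O}(u)=-u\,P_V(u)$. The defining relation
$P_{V\oplus\mathcal O}(x)=0$ therefore says that
\begin{equation}\label{killed}
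x\cdot\tc(V)=0\quad\text{in }\EE(\bar V)\ .
\end{equation}
\end{parra}

\begin{parra}[Twisted cohomology]
For any spectrum $\MM$, put
$$
\MM^{p,q}(X,V)=\Hom_{\SH(X)}(\one_X,\Th(V)\wedge\MM_X(q)[p])\ ,
$$
and let $\MM(X,V)$ be the sum of these groups. If $\MM$ is an $\EE$-module, a class
$w\in\EE^{2d,d}(\Th(V))$ defines a morphism
\begin{equation}\label{action}
\Th(V)\wedge\MM_X\xrightarrow{\ w\wedge 1\ }\EE_X\wedge\MM_X(d)[2d]\longrightarrow\MM_X(d)[2d]\ ,
\end{equation}
and hence a map $\MM(X,V)\to\MM(X)$, written $m\mapsto w\cdot m$. The associativity of the
action and the definition of a $\varphi$-morphism give
\begin{equation}\label{rules}
(b\,w)\cdot m=b\cdot(w\cdot m)\quad\text{for }b\in\EE^{0,0}(X)\ ,\qquad
\Phi(w\cdot m)=\varphi(w)\cdot\Phi(m)\ .
\end{equation}
\end{parra}

\begin{lema}[Thom isomorphism]\label{Thom iso}
The map $\MM(X,V)\to\MM(X)$, $m\mapsto\tc(V)\cdot m$, is bijective.
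\end{lema}

\demo We check that (\ref{action}) is an isomorphism for $w=\tc(V)$. The question is Zariski
local on $X$, so we may suppose that $V$ is trivial. Then $\Th(V)\simeq\one_X(d)[2d]$
identifies $\EE(\Th(V))$ with $\EE(X)$, and the basis $\tc(V)$ with a unit of $\EE^{0,0}(X)$.
The morphism (\ref{action}) is multiplication by this unit.
\qed

\section{Direct image for proper morphisms}

The direct image in the statement of the theorem is built from the following part of the six
functors formalism (\cite[1.4.2]{Ayoub}, \cite[2.4.50]{CD}).

\begin{teo}[Ayoub, Cisinski-D\'eglise]\label{Duality}
For a smooth $S$-scheme $X$ there is an isomorphism $\pi_X^!\MM\simeq\Th(T_X)\wedge\MM_X$,
natural in $\MM\in\SH(S)$. For a proper morphism $f$ there is an isomorphism of functors
$f_!\simeq f_*$.
\end{teo}

Thus $\MM(X,T_X)$ is the Borel-Moore homology of $X$, that is, the sum of the groups
$\Hom_{\SH(S)}(\one_S,\pi_{X*}\pi_X^!\MM(q)[p])$. If $f\colon Y\to X$ is a proper morphism of
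smooth $S$-schemes, the natural transformation
$$
\pi_{Y*}\pi_Y^!\simeq\pi_{X*}f_!f^!\pi_X^!\longrightarrow\pi_{X*}\pi_X^!
$$
given by the counit induces the direct image in homology, which we denote
$$
f_\natural\colon\MM(Y,T_Y)\longrightarrow\MM(X,T_X)\ .
$$
It involves neither products nor orientations, and it is natural in $\MM$: every morphism
$\Phi$ of $\SH(S)$ satisfies
\begin{equation}\label{natural}
\Phi(f_\natural(m))=f_\natural(\Phi(m))\ .
\end{equation}

\begin{defi}\label{Direct image}
Let $\MM$ be a module over an oriented ring spectrum. By Lemma \ref{Thom iso}, each element of
$\MM(Y)$ is $\tc(T_Y)\cdot m$ for a unique $m\in\MM(Y,T_Y)$. The \emph{direct image}
$f_*\colon\MM(Y)\to\MM(X)$ is given by
\begin{equation}\label{def}
f_*\bigl(\tc(T_Y)\cdot m\bigr)=\tc(T_X)\cdot f_\natural(m)\ .
\end{equation}
\end{defi}

\begin{obser}
This is the direct image of \cite[Definition 2.2]{NN}. There the group $\MM(X,T_X)$ is called
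$\MM(\Th(-T_X))$, and $\MM(X)$ is mapped to it by the product with
$\tc(-T_X)=\tc(T_X)^{-1}$, which is the inverse of the bijection of Lemma \ref{Thom iso}.
\end{obser}

\section{Riemann-Roch theorems}

Let $\varphi\colon\EE\to\FF$ be a morphism of ring spectra, and let $c_1$ and $\bar c_1$ be
arbitrary orientations of $\EE$ and $\FF$. A bar marks the classes and direct images defined by
$\bar c_1$.

\begin{parra}[The Todd class]
As in \cite[\S 4.1]{Deglise}, write $\varphi(c_1)=\bar c_1\,G(\bar c_1)$ in
$\FF(\PP^\infty_S)$, where
$$
G(u)=\sum_{k\geq0}a_ku^k\ ,\qquad a_k\in\FF^{-2k,-k}(S)\ ,\quad a_0=1\ .
$$
With $g(u)=u\,G(u)$, every line bundle $L$ then satisfies
\begin{equation}\label{line}
\varphi(c_1(L))=g(\bar c_1(L))\ .
\end{equation}
The \emph{multiplicative extension} $G_\times(V)\in\FF^{0,0}(X)$ is the polynomial in the Chern
classes of $V$ that becomes $\prod_jG(\bar c_1(L_j))$ on the flag bundle. It is a unit, and the
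\emph{Todd class} is $\Td_\varphi(V)=G_\times(V)^{-1}$.
\end{parra}

\begin{lema}\label{Comparison}
Every vector bundle $V$ on $X$ satisfies $\ \varphi(\tc(V))=G_\times(V)\,\bar\tc(V)$.
\end{lema}

\demo The equality can be checked in $\FF(\bar V)$, and after base change to the flag bundle of
$V$. So we may suppose that $V$ is filtered with line bundle quotients $L_j$. Put
$y_j=\bar c_1(L_j)$ and $y=\bar c_1(\mathcal O_{\bar V}(-1))$. By \ref{Chern}(c) and
(\ref{line}),
$$
\bar\tc(V)=\prod_j(y_j-y)\ ,\qquad \varphi(\tc(V))=\prod_j\bigl(g(y_j)-g(y)\bigr)\ .
$$
The series $D(u,v)=\sum_k a_k\,(u^k+u^{k-1}v+\dots+v^k)$ satisfies
$$
g(u)-g(v)=(u-v)\,D(u,v)\ ,\qquad D(u,0)=G(u)\ ,
$$
and it can be evaluated at the nilpotent classes $y_j$ and $y$. Since $y\cdot\bar\tc(V)=0$ by
(\ref{killed}), we get
$$
\varphi(\tc(V))=\bar\tc(V)\prod_jD(y_j,y)=\bar\tc(V)\prod_jD(y_j,0)=G_\times(V)\,\bar\tc(V)\ .
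$$
\qed

\begin{teo}\label{RRmotivic}
Let $\Phi\colon\MM\to\bar\MM$ be a $\varphi$-morphism of modules, for instance
$\varphi\colon\EE\to\FF$ itself. For every proper morphism $f\colon Y\to X$ of smooth
$S$-schemes and every $a\in\MM(Y)$,
$$
\Td_\varphi(T_X)\cdot\Phi(f_*(a))=\bar f_*\bigl(\Td_\varphi(T_Y)\cdot\Phi(a)\bigr)\ .
$$
\end{teo}

\demo By (\ref{rules}) and Lemma \ref{Comparison}, for any vector bundle $V$ and any class $m$
twisted by $V$,
\begin{equation}\label{key}
\Td_\varphi(V)\cdot\Phi\bigl(\tc(V)\cdot m\bigr)=\bar\tc(V)\cdot\Phi(m)\ .
\end{equation}
Write $a=\tc(T_Y)\cdot m$. Then
\begin{align*}
\Td_\varphi(T_X)\cdot\Phi(f_*(a))
&=\bar\tc(T_X)\cdot\Phi(f_\natural(m))&&\text{by (\ref{def}) and (\ref{key})}\\
&=\bar\tc(T_X)\cdot f_\natural(\Phi(m))&&\text{by (\ref{natural})}\\
&=\bar f_*\bigl(\bar\tc(T_Y)\cdot\Phi(m)\bigr)&&\text{by (\ref{def})}\\
&=\bar f_*\bigl(\Td_\varphi(T_Y)\cdot\Phi(a)\bigr)&&\text{by (\ref{key}).}
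\end{align*}
\qed

\begin{obser}\label{Only naturality}
Theorem \ref{Duality} served only to define $f_*$. The proof applies to any family of maps
$f_\natural$ satisfying (\ref{natural}), however it is constructed.
\end{obser}

\subsubsection*{Riemann-Roch for $K$-theory and motivic cohomology}

Let $\Td$ be the multiplicative extension of the series $u/(1-e^{-u})$.

\begin{coro}\label{RR}
For every proper morphism $f\colon Y\to X$ of smooth $S$-schemes and every $a\in K(Y)_\QQ$,
$$
\Td(T_X)\,\ch(f_*(a))=f_*\bigl(\Td(T_Y)\,\ch(a)\bigr)\quad\text{in }\HM(X,\QQ)\ .
$$
\end{coro}

\demo Apply Theorem \ref{RRmotivic} with $\Phi=\varphi=\ch$ and $\FF=\bigoplus_i\HB(i)[2i]$. By
Example \ref{Chern character}, $g(u)=1-e^{-u}$, so $\Td_\varphi=\Td$. As $\one_X$ is compact,
$\FF^{-r,0}(X)=\bigoplus_i\HM^{2i-r}(X,\QQ(i))$. The Thom classes of $\FF$ come from $\HB$ and
$f_\natural$ is natural, so $\bar f_*$ acts on each summand as the direct image of motivic
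cohomology.
\qed

The same formula holds for $a\in K(Y)$, by taking for $\varphi$ the composite of $\ch$ with
$\KGL\to\KGL_\QQ$.

\medskip

Relative cohomology is represented by modules that are defined only over $X$. For such a module
$\MM\in\SH(X)$, with $\MM_Y=f^*\MM$, the direct image is read as follows. By Theorem
\ref{Duality}, the counit $f_!f^!\pi_X^!\one_S\to\pi_X^!\one_S$ is a morphism
$f_*\Th(T_Y)\to\Th(T_X)$. Together with the projection formula for the proper morphism $f$
(\cite[2.4.50]{CD}), it gives
$$
f_*\bigl(\Th(T_Y)\wedge f^*\MM\bigr)\simeq f_*\Th(T_Y)\wedge\MM\longrightarrow\Th(T_X)\wedge\MM\ ,
$$
and hence a map $f_\natural$ that is natural in $\MM\in\SH(X)$. Lemma \ref{Thom iso},
Definition \ref{Direct image} and the proof of Theorem \ref{RRmotivic} now apply without
change.

\begin{coro}\label{RRrelative}
Let $f$ be as in Corollary \ref{RR}, let $h\colon T\to X$ be a morphism of noetherian schemes
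of finite dimension, and let $h_Y\colon T\times_XY\to Y$ be its base change. Suppose that $h$
is proper or that $f$ is smooth. Then every $a\in K(h_Y)_\QQ$ satisfies
$$
\Td(T_X)\,\ch(f_*(a))=f_*\bigl(\Td(T_Y)\,\ch(a)\bigr)\quad\text{in }\HM(h,\QQ)\ .
$$
\end{coro}

\demo For $\EE=\KGL_\QQ$ and for $\EE=\bigoplus_i\HB(i)[2i]$, the relative cohomology of $h$ is
represented by the homotopy fiber of $\EE_X\to h_*h^*\EE_X$. These fibers are modules, and the
Chern character induces a $\ch$-morphism between them. Under either hypothesis, base change
shows that their pullbacks to $Y$ represent the relative cohomology of $h_Y$
(\cite[\S 1.2]{Navarro}). So Theorem \ref{RRmotivic} applies, in the form just described.
\qed

\subsubsection*{Arithmetic Riemann-Roch}

Let $S$ be the spectrum of an arithmetic ring. The arithmetic $K$-theory $\widehat K$ and the
arithmetic motivic cohomology $\widehat H_{\mathcal M}$ of Holmstrom and Scholbach are
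represented by modules over $\KGL$ and $\HB$, and their Chern character $\widehat\ch$ is a
$\ch$-morphism (\cite[4.2]{HS}, \cite[\S 1.2]{Navarro}). Theorem \ref{RRmotivic} with
$\Phi=\widehat\ch$ reads:

\begin{coro}\label{RRarithmetic}
For every proper morphism $f\colon Y\to X$ of smooth $S$-schemes and every
$a\in\widehat K(Y)_\QQ$,
$$
\Td(T_X)\,\widehat\ch(f_*(a))=f_*\bigl(\Td(T_Y)\,\widehat\ch(a)\bigr)
\quad\text{in }\widehat H_{\mathcal M}(X,\QQ)\ .
$$
\end{coro}

\begin{thebibliography}{SGA6}

\bibitem[AH]{AH} M. F. Atiyah, F. Hirzebruch: \emph{Riemann-Roch theorems for differentiable
manifolds}, Bull. Amer. Math. Soc. 65 (1959), 276--281.

\bibitem[Ay]{Ayoub} J. Ayoub: \emph{Les six op\'erations de Grothendieck et le formalisme des
cycles \'evanescents dans le monde motivique I}, Ast\'erisque 314 (2007).

\bibitem[BS]{BS} A. Borel, J.-P. Serre: \emph{Le th\'eor\`eme de Riemann-Roch}, Bull. Soc.
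Math. France 86 (1958), 97--136.

\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise: \emph{Triangulated categories of mixed motives},
Springer Monographs in Mathematics (2019).

\bibitem[D1]{Deglise} F. D\'eglise: \emph{Orientation theory in arithmetic geometry}, in
$K$-Theory, Proceedings of the International Colloquium (Mumbai, 2016); arXiv:1111.4203.

\bibitem[D2]{Bivariant} F. D\'eglise: \emph{Bivariant theories in motivic stable homotopy},
Doc. Math. 23 (2018), 997--1076.

\bibitem[DF]{DF} F. D\'eglise, J. Fasel: \emph{Quadratic Riemann-Roch formulas},
arXiv:2403.09266.

\bibitem[Dy]{Dyer} E. Dyer: \emph{Cohomology theories}, Benjamin (1969).

\bibitem[FG]{FG} W. Fulton, H. Gillet: \emph{Riemann-Roch for general algebraic varieties},
Bull. Soc. Math. France 111 (1983), 287--300.

\bibitem[Gi]{Gillet} H. Gillet: \emph{Riemann-Roch theorems for higher algebraic $K$-theory},
Adv. Math. 40 (1981), 203--289.

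\bibitem[HS]{HS} A. Holmstrom, J. Scholbach: \emph{Arakelov motivic cohomology I}, J. Algebraic
Geom. 24 (2015), 719--754.

\bibitem[Kh]{Khan} A. A. Khan: \emph{Intersection theory on derived stacks} (earlier title:
\emph{Virtual fundamental classes of derived stacks I}), arXiv:1909.01332.

\bibitem[MV]{MV} F. Morel, V. Voevodsky: \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ.
Math. IH\'ES 90 (1999), 45--143.

\bibitem[Na]{Navarro} A. Navarro: \emph{Riemann-Roch for homotopy invariant $K$-theory and Gysin
morphisms}, Adv. Math. 328 (2018); arXiv:1605.00980.

\bibitem[NN]{NN} A. Navarro, J. Navarro: \emph{On the Riemann-Roch formula without projective
hypotheses}, Trans. Amer. Math. Soc. 374 (2021), 755--772; arXiv:1705.10769.

\bibitem[Pa]{Panin} I. Panin: \emph{Riemann-Roch theorems for oriented cohomology}, in
Axiomatic, enriched and motivic homotopy theory, Kluwer (2004), 261--333.

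\bibitem[Ri]{Riou} J. Riou: \emph{Algebraic $K$-theory, $\mathbb A^1$-homotopy and Riemann-Roch
theorems}, J. Topol. 3 (2010), 229--264.

\bibitem[SGA6]{SGA6} P. Berthelot, A. Grothendieck, L. Illusie: \emph{Th\'eorie des
intersections et th\'eor\`eme de Riemann-Roch}, Lecture Notes in Math. 225, Springer (1971).

\bibitem[Sm]{Smirnov} A. L. Smirnov: \emph{Riemann-Roch theorem for operations in cohomology of
algebraic varieties}, St. Petersburg Math. J. 18 (2007), 837--856.

\end{thebibliography}

\end{document}
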